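\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Forb{\operatorname{Forb}}
\def\Th{\operatorname{Th}}
\def\Aut{\operatorname{Aut}}
\def\K{\mathcal{K}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}

\title{An inverse theorem for $0$-$1$ laws:\\ structure, enumeration, and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be a class of finite structures in a binary relational language, defined by finitely many forbidden substructures. The $0$-$1$ laws for $K_l$-free graphs, for partial orders, and for metric spaces with distances in $\{1,\dots,r\}$, $r$ even, all come from structure theorems: almost every member splits into boundedly many parts, and given the parts, its pairs are colored independently. We prove a converse for every such $\K$. The almost sure theory of $\K$ under the uniform measure is $\omega$-categorical, model complete, and without algebraicity if and only if $\K$ satisfies a structure theorem of this kind, with parts of linear size.

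It follows that every such theory is supersimple of rank one, and that the $0$-$1$ law forces an asymptotic formula, up to a constant factor, for the number of members of $\K$. We also determine the finitely bounded binary strong amalgamation classes whose almost sure theory is the theory of their Fra\"iss\'e limit. This answers a question of Kruckman in that setting. It also explains the observation of Mubayi and Terry that their almost sure theory of metric spaces is simple, while the theory of the generic metric space is not.
\end{abstract}

\section{Introduction}

Fix a finite relational language whose symbols have arity at most two. Given a finite set $\F$ of finite structures, let $\Forb(\F)$ be the class of finite structures with no induced substructure isomorphic to a member of $\F$. Throughout, $\K=\Forb(\F)$ has arbitrarily large members, and $\K(n)$ is the set of its members with underlying set $[n]$. The \emph{almost sure theory} $T_\K$ consists of the first-order sentences which hold in a $1-o(1)$ proportion of $\K(n)$, and $\K$ has a \emph{$0$-$1$ law} if $T_\K$ is complete. In this paper we recover the structure and number of the members of $\K(n)$ from logical properties of $T_\K$.

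\subsection{Background}

The $0$-$1$ law of Glebskii, Kogan, Liogonkii and Talanov \cite{GKLT} and Fagin \cite{Fagin} says that the almost sure theory of finite graphs is the theory of their Fra\"iss\'e limit. Once substructures are forbidden, the two theories usually differ. Almost all $K_l$-free graphs are $(l-1)$-partite \cite{EKR,KPR}, and Kolaitis, Pr\"omel and Rothschild \cite{KPR} deduced a $0$-$1$ law from this. Almost all partial orders have three levels \cite{KR}, which led to the $0$-$1$ law of Compton \cite{Compton}. Mubayi and Terry \cite{MT} studied the class $M_r$ of metric spaces with distances in $[r]$. They showed that for even $r$, almost all members use only the distances $r/2,\dots,r$, and again a $0$-$1$ law follows. Further examples appear in \cite{BJ,Koponen}.

In the three examples above, the almost sure theory is that of a colored random graph on finitely many parts, so it is simple in the model theoretic sense. The corresponding Fra\"iss\'e limits are not simple. Mubayi and Terry drew attention to this contrast, and offered their example as a step toward understanding in general which classes have limit laws. Kruckman \cite[Question 1.2]{Kruckman} asked when the theory of a Fra\"iss\'e limit is the almost sure theory of a natural sequence of probability spaces. He suggested that the explanation tends to be an expansion with disjoint $n$-amalgamation for all $n$. The existence of finite models is a much weaker property: Lockhart \cite{Lockhart}, extending Carter's construction for the Henson graphs, has shown that the limit of every free amalgamation class in a finite relational language is pseudofinite.

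The earlier general results closest to ours are the following. Koponen \cite{Koponen} proved a dichotomy for the probabilities of extension axioms, according to whether one small substructure can always be substituted for another. Hill \cite{Hill} deduced supersimplicity from a $0$-$1$ law for geometric Fra\"iss\'e classes, under additional assumptions on the measure. In the opposite direction, Ahlman \cite{Ahlman} realized binary $\omega$-categorical simple theories of rank one with trivial algebraic closure as almost sure theories. Terry \cite{Terry} and Falgas-Ravry, O'Connell and Uzzell \cite{FOU} described the typical members of an arbitrary hereditary class approximately, which in binary languages means up to $o(n^2)$ pairs.

\subsection{New results}

A theory has \emph{no algebraicity} if, in its models, every finite set definable from a tuple $\bar a$ is contained in $\bar a$.

\begin{definition}
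$\K$ has a $0$-$1$ law \emph{of Fagin type} if $T_\K$ is complete, $\omega$-categorical, model complete, and has no algebraicity.
\end{definition}

For an $\omega$-categorical theory, model completeness is equivalent to having an axiomatization by $\forall\exists$ sentences, such as extension axioms \cite{Hodges}. The theory of the Fra\"iss\'e limit of any strong amalgamation class in our language has all four properties.

The \emph{color} $c(x,y)$ of an ordered pair of distinct points is its quantifier-free type. It records, in particular, the isomorphism types of the two endpoints. A \emph{palette} is a nonempty set of colors which agree on the types of the endpoints. A \emph{template} $R$ on a set assigns a palette $R(x,y)$ to each ordered pair of distinct points, so that $R(y,x)$ is the reverse of $R(x,y)$ and the palettes agree on the type of each point. A \emph{filling} of $R$ is a structure with $c(x,y)\in R(x,y)$ for all $x\neq y$.

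\begin{definition}
A \emph{pattern} is an array $P=(P_{ij})_{i,j\in[k]}$ of palettes such that $P^\pi(x,y)=P_{\pi(x)\pi(y)}$ is a template for every map $\pi$ into $[k]$. Let $C_P$ be the class of all finite fillings of these templates. We call $P$ \emph{balanced} if the maximum of $\sum_{i,j}x_ix_j\log|P_{ij}|$ over probability vectors $x$ is attained at a vector with all coordinates positive.
\end{definition}

The patterns in the three examples have $l-1$ parts, three parts, and one part. Our main result says that there is no other way to obtain a law of Fagin type.

\begin{theorem}\label{main}
The following are equivalent for $\K=\Forb(\F)$.
\begin{enumerate}[(a)]
\item $\K$ has a $0$-$1$ law of Fagin type.
\item There is a balanced pattern $P$ such that $C_P\subseteq\K$ and $|C_P(n)|=(1-o(1))|\K(n)|$.
\end{enumerate}
\end{theorem}

The substance is the implication from (a) to (b). Condition (a) says nothing about rates of convergence, the size of $\K(n)$, or the extremal problem associated with $\K$. The other implication follows from the next result.

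\begin{theorem}\label{patterns}
Let $P$ be a balanced pattern. Then $C_P$ has a $0$-$1$ law of Fagin type. Its almost sure theory is supersimple of SU-rank $1$, and has an expansion by finitely many unary predicates with disjoint $n$-amalgamation for all $n$. Moreover, there are reals $\lambda,\beta$ and an integer $\rho\geq0$ such that
\begin{equation}\label{count}
|C_P(n)|=\Theta\Big(n^{-\rho/2}e^{\lambda\binom n2+\beta n}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{simple}
If $\K$ has a $0$-$1$ law of Fagin type, then $T_\K$ is supersimple of SU-rank $1$, it has an expansion with disjoint $n$-amalgamation for all $n$, and $|\K(n)|$ has the form \eqref{count}.
\end{corollary}

We also obtain a converse to Fagin's theorem.

\begin{corollary}\label{fagin}
Suppose $\K=\Forb(\F)$ is a Fra\"iss\'e class with strong amalgamation. Then $T_\K$ is the theory of the Fra\"iss\'e limit of $\K$ if and only if $\K=C_P$ for a balanced pattern $P$.
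\end{corollary}

\begin{corollary}\label{metric}
Let $r\geq3$. Neither the Fra\"iss\'e limit of $M_r$ nor the generic $K_r$-free graph has theory $T_\K$ for any $\K=\Forb(\F)$. Neither is interpretable in a model of $T_\K$ when $\K$ has a law of Fagin type. The class $M_r$ itself has a law of Fagin type if and only if $r$ is even.
\end{corollary}

\subsection{Notation and outline}

Logarithms are natural and $H$ denotes Shannon entropy. Let $q\geq2$ bound the number of colors, set $\kappa=\log q$, and let $b\geq3$ bound the sizes of the members of $\F$. By Shearer's inequality, $\log|\K(n)|/\binom n2$ is nonincreasing. Call its limit $\lambda$, and set
$$
F(n)=\log|\K(n)|-\lambda\binom n2,\qquad\text{so that}\qquad 0\leq F(n)=o(n^2).
$$
The \emph{weight} of a palette $Q$ is $w(Q)=\log|Q|-\lambda$, so $|w(Q)|\leq\kappa$. The weight $w(R)$ of a finite template is the sum of the weights on its unordered pairs. A template is \emph{valid} if all its fillings omit $\F$, which can be checked on sets of at most $b$ vertices. A template on $n$ vertices has $\exp(\lambda\binom n2+w(R))$ fillings, so if it is valid then $w(R)\leq F(n)$. We write $R[S]$ for the restriction of $R$ to $S$, and $R[m]$ when $S=[m]$. The \emph{link} of $x$ is the vector $(R(y,x))_{y\neq x}$, and its weight is the sum of the weights of its entries.

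Section \ref{secpatterns} proves Theorem \ref{patterns} and derives the corollaries. Section \ref{secskeleton} attaches a definable template, the skeleton, to almost every member of $\K$, and shows that a small random sample carries most of its information. In Section \ref{secgrowth} we compare $n$ with $n/L$ to prove $F(n)=o(n\log n)$. Sections \ref{secstability} and \ref{secproof} show that any departure from a pattern would create too many structures for this bound. Section \ref{secremarks} discusses the hypotheses.

\section{Enumeration and the $0$-$1$ law for patterns}\label{secpatterns}

Let $P$ be a balanced pattern on $[k]$. Merging two parts with equal rows changes neither $C_P$ nor balancedness, so we assume that the rows of $P$ are distinct. In this section $\lambda$ is the maximum in the definition of balancedness, $\xi$ is a positive maximizer, $A=(\log|P_{ij}|-\lambda)_{i,j}$, and $\rho$ is the rank of $A$. By Lagrange multipliers, $A\xi=0$. For small $z$ we have $z^TAz=(\xi+z)^TA(\xi+z)\leq0$, so $A$ is negative semidefinite. Set
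$$
h(x)=-\sum_ix_i\log x_i-\frac12\sum_ix_iA_{ii}.
$$
Among probability vectors in $\ker A$, this function has a unique maximizer $x^*$. It is positive, since otherwise $h$ would have slope $+\infty$ at $x^*$ in the direction of $\xi$. Put $\beta=h(x^*)$. Let $Z(n)$ be the set of pairs $(G,\pi)$ such that $\pi:[n]\to[k]$ and $G$ is a filling of $P^\pi$.

\begin{lemma}\label{pairs}
$|Z(n)|$ has the order given in \eqref{count}, and in almost all pairs the vector of part sizes is $(x^*+o(1))n$.
\end{lemma}

\begin{proof}
Summing over vectors $y$ of part sizes,
$$
|Z(n)|=e^{\lambda\binom n2}\sum_y\binom{n}{y_1,\dots,y_k}\exp\Big(\frac12y^TAy-\frac12\sum_iy_iA_{ii}\Big).
$$
There is a vector $u$ such that $\nabla h(x^*)-Au$ is constant. The Hessian of $h$ is at most $-I$, so
$$
nh(y/n)\leq\beta n+u^TAy-\frac{|y-nx^*|^2}{2n}.
$$
Since $u^TAy+\frac12y^TAy$ is bounded above, the terms with $|y/n-x^*|\geq\epsilon$ contribute $e^{\beta n-\Omega(n)}$ to the sum. For small $\epsilon$, Stirling's formula shows that each remaining term has order $n^{-(k-1)/2}\exp(nh(y/n)+\frac12y^TAy)$. This is bounded by $O(n^{-(k-1)/2}e^{\beta n})$ times a Gaussian which has width $O(1)$ in $\rho$ directions and width $O(\sqrt n)$ in the other $k-1-\rho$ directions. Conversely, there are $\Theta(n^{(k-1-\rho)/2})$ vectors with $Ay=O(1)$ and $y-nx^*=O(\sqrt n)$, and each contributes $\Theta(n^{-(k-1)/2}e^{\beta n})$.
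\end{proof}

\begin{lemma}\label{rigid}
For almost all $(G,\pi)\in Z(n)$, every $\pi'$ with $(G,\pi')\in Z(n)$ equals $\sigma\pi$ for some automorphism $\sigma$ of $P$.
\end{lemma}

\begin{proof}
Put $V_i=\pi^{-1}(i)$. For suitable $C,\epsilon>0$, union bounds give the following for almost all pairs. First, any two disjoint subsets of $V_i$ and $V_j$ of size at least $C\log n$ are joined by every color of $P_{ij}$. Second, every $x\in V_i$ is joined to $V_j$ at least $\epsilon n$ times by every color of $P_{ij}$.

Let $V_{ii'}$ be the set where $\pi=i$ and $\pi'=i'$, and call it \emph{large} if it has at least $\epsilon n/(2k^2)$ elements. If $V_{ii'}$ and $V_{jj'}$ have size at least $3C\log n$, then $P_{ij}\subseteq P_{i'j'}$. This inclusion is an equality for large sets. Otherwise $P^{\pi'}$ would have $e^{\Omega(n^2)}$ times as many fillings as $P^\pi$, contrary to the definition of $\lambda$.

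Choose $\sigma(i)$ with $V_{i\sigma(i)}$ large. Then $P_{ij}=P_{\sigma(i)\sigma(j)}$. As the rows are distinct, $\sigma$ is an automorphism and no other $V_{ii'}$ is large. Thus $\pi'=\sigma\pi$ outside a set of fewer than $\epsilon n$ vertices. If $\pi(x)=i$ and $\pi'(x)=\sigma(i')$, the second property now gives $P_{ij}\subseteq P_{i'j}$ for all $j$. Since $A\xi=0$, these are equalities, and $i=i'$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{patterns}.}
The two lemmas give \eqref{count}. They also show that the first coordinate of a uniform element of $Z(n)$ is within $o(1)$, in total variation, of a uniform element of $C_P(n)$.

Regard the pairs $(G,\pi)$ as structures with $k$ additional unary predicates. Distinct pairs of vertices can be colored independently, so they form a Fra\"iss\'e class with disjoint $n$-amalgamation for all $n$. As for the random graph \cite{Fagin,TZ}, the limit is $\omega$-categorical, has no algebraicity, and is supersimple of rank $1$, and its extension axioms hold almost surely because all parts have linear size. Its reduct $M_P$ to the original language inherits the three properties, and $\Th(M_P)$ is the almost sure theory of $C_P$.

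By Lemma \ref{rigid} and homogeneity, each tuple of $M_P$ lies in a finite substructure whose partition is unique up to $\Aut(P)$. Every element of $\Aut(P)$ is induced by an automorphism of $M_P$. Hence the existential formula describing this substructure defines the orbit of the tuple. Every formula defines a finite union of orbits, so $\Th(M_P)$ is model complete.
\qed

\medskip
\noindent{\bf Proofs of the corollaries, assuming Theorem \ref{main}.}
Corollary \ref{simple} is immediate. For Corollary \ref{fagin}, suppose $T_\K$ is the theory of the Fra\"iss\'e limit. Then this limit is some $M_P$, so its age $\K$ equals $C_P$. Conversely, if $\K=C_P$, then $M_P$ and the Fra\"iss\'e limit have the same age and have model complete theories. These theories coincide by the uniqueness of model companions.

The two structures in Corollary \ref{metric} are limits of strong amalgamation classes, and are not simple \cite{Conant,Sh500}. Simplicity is preserved by interpretations, so Corollary \ref{simple} gives the first two claims. By \cite{MT}, the class $M_r$ satisfies (b) for even $r$, while for odd $r$ it has $F(n)=\Omega(n\log n)$, which is incompatible with \eqref{count}.
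\qed

\section{The skeleton}\label{secskeleton}

From now on we assume (a). Let $T=T_\K$ and let $M$ be its countable model. Choose isomorphism-closed sets $\G(n)\subseteq\K(n)$ of proportion $1-o(1)$, such that each sentence of $T$ holds throughout $\G(n)$ for all large $n$. We call their members \emph{good}. We will shrink $\G(n)$ finitely many times, keeping these properties. We always take $n$ large, and transfer first-order statements between $M$ and good structures without comment.

\subsection{Recoloring and cloning}

As $T$ has no algebraicity, witnesses for an existential statement about $\bar a$ can be chosen, one coordinate at a time, to avoid any finite set disjoint from $\bar a$. Since $T$ has $\forall\exists$ axioms and is model complete, it follows that
\begin{equation}\label{delete}
M-v\ \text{ is an elementary substructure of }M\text{, for every }v\in M.
\end{equation}

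\begin{definition}
Suppose $G$ omits $\F$. Its \emph{skeleton} $R_G$ is the template in which $R_G(x,y)$ consists of the colors which can replace $c(x,y)$ without changing the types of $x$ and $y$ and without creating a member of $\F$.
\end{definition}

The skeleton is first-order definable. The switching in the next proof is in the spirit of \cite{Koponen}.

\begin{lemma}\label{recolor}
Recoloring finitely many pairs of $M$ within their palettes produces a model of $T$ with the same skeleton. In particular $R_M$ is valid, and so is $R_G$ for good $G$.
\end{lemma}

\begin{proof}
It suffices to treat one pair. Let $\varphi$ be a $\forall\exists$ axiom of $T$. Suppose $G$ is good, and recoloring $xy$ gives $G'\in\K(n)$ in which $\varphi$ fails at a tuple $\bar a$. By \eqref{delete}, both $G'-x$ and $G'-y$ satisfy $\varphi$, so $x,y\in\bar a$. Hence each $G'$ arises from only $O(1)$ good structures $G$. There are $o(|\K(n)|)$ possibilities for $G'$. Therefore $T$ contains the sentence saying that every permitted recoloring of one pair satisfies $\varphi$.

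It follows that any $M'$ obtained from $M$ by recoloring $xy$ is a model of $T$. The palette of $xy$ is clearly unchanged. Any other palette can be computed in $M-x$ or $M-y$, and these are elementary in both $M$ and $M'$.
\end{proof}

A \emph{blow-up} of a template $R$ replaces each vertex $x$ by an ordered set of clones. Clones of distinct vertices $x,y$ are joined by $R(x,y)$, and two clones of $x$, taken in increasing order, are joined by a fixed palette $Q_x$. The next lemma is a form of Zykov symmetrization.

\begin{lemma}\label{clone}
Let $R$ be the skeleton of $M$ or of a good structure. The palettes $Q_x$ can be chosen so that all blow-ups of $R$ are valid. Consequently $w(R_G)\leq\kappa n/2$ for $G\in\G(n)$.
\end{lemma}

\begin{proof}
Let $x\in M$, and let $S$ be a finite set not containing $x$. Infinitely many points have the same type as $x$ over $S$. By Ramsey's theorem, some $b$ of them can be ordered so that all increasing pairs carry the same palette. There are finitely many palettes, so one palette $Q_x$ works for every $S$. The existence of such clones with the correct palettes to $S$, for all $|S|\leq b^2$, is first-order, so it also holds in good structures. Replacing vertices by clones one at a time, we see that any $b$ vertices of a blow-up span a copy of a restriction of $R$. Thus the blow-up is valid.

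Now fix $G$ and take $t$ clones of each vertex. Then $t^2w(R_G)-\kappa nt^2/2\leq F(nt)=o(t^2)$ as $t\to\infty$.
\end{proof}

\subsection{Certificates and entropy}

Call a finite template \emph{admissible} if it embeds in $R_M$. A set $Z$ disjoint from $\{x,y\}$ is a \emph{certificate} for $xy$ in a template $R$ if $R[Z\cup\{x,y\}]$ is the unique admissible template which agrees with it on all pairs other than $xy$. The next lemma is an essential use of model completeness.

\begin{lemma}\label{certificate}
There is $k\geq1$ such that every pair has a certificate of size $k$ in $R_M$.
\end{lemma}

\begin{proof}
For each palette $Q$, fix an existential formula $\psi_Q$ equivalent to $R(x,y)=Q$. Let $Q=R_M(x,y)$. For each $\alpha\in Q$, recolor $xy$ with $\alpha$ and choose witnesses for $\psi_Q(x,y)$. This is possible by Lemma \ref{recolor}. For each $\alpha\notin Q$ with the correct endpoint types, choose a member of $\F$ created by recoloring $xy$ with $\alpha$. Let $Z$ consist of all the chosen points other than $x,y$, padded to a fixed size $k\geq1$.

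Suppose $(x',y',Z')$ in $M$ carries the same palettes as $(x,y,Z)$, except possibly on $x'y'$. Recolor its other pairs to match the colors on $(x,y,Z)$. The result is a model of $T$ with the same skeleton. The chosen members of $\F$ show that $R_M(x',y')\subseteq Q$. In particular $c(x',y')\in Q$, and the witnesses chosen for this color show that $R_M(x',y')=Q$.
\end{proof}

In a good structure we can build a certificate one vertex at a time. At each step the possible choices form a nonempty set defined by one of $k$ fixed formulas. Let $K(n)$ be the least size of such a set in a member of $\G(n)$, and put
$$
s=s(n)=k\Big\lceil\frac{n\log(2k)}{K(n)}\Big\rceil.
$$
Since there is no algebraicity, $K(n)\to\infty$ and $s=o(n)$. Splitting a sample into $k$ batches shows that
\begin{equation}\label{sample}
s\text{ independent uniform vertices contain a certificate for }xy\text{ with probability at least }1/2,
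\end{equation}
for every good $G$ and every pair $xy$. We turn this into entropy bounds. Conditional entropies along a growing vertex set were used for metric spaces by Kozma, Meyerovitch, Peled and Samotij \cite{KMPS}. Here certificates make them decay geometrically.

\begin{lemma}\label{entropy}
\begin{enumerate}[(i)]
\item Let $R$ be a random element of $\{R_G:G\in\G(n)\}$ whose law is invariant under permutations of $[n]$. Then for $2\leq m\leq n$,
$$
H(R[m])\geq\frac{m-1-2s}{n-1}\,H(R).
$$
\item Fix $x\in[n]$ and a structure $G_0$ on $[n]\setminus\{x\}$. Let $\mathcal Z$ be the set of links of $x$ in the skeletons of good $G$ with $G-x=G_0$. Every random element $Z$ of $\mathcal Z$ satisfies
$$
H(Z)\leq\frac{2s}{n-1}\sum_{y\neq x}H(Z_y).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $(a_i)\mapsto\sum_ia_i\log(\sum_ja_j/a_i)$ on nonnegative vectors is homogeneous of degree one and nondecreasing in each coordinate. Therefore, for random variables $X,Y$ and an event $B$,
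\begin{equation}\label{erase}
\Pr(B\mid X,Y)\leq\tfrac12\quad\Longrightarrow\quad\Pr(B)\,H(X\mid Y,B)\leq\tfrac12H(X\mid Y).
\end{equation}

(i) For $I\subseteq J\subseteq[n]\setminus\{x,y\}$ with $|I|=i$ and $|J|=u$, put
$$
\phi(i,u)=H\big(R(x,y)\ \big|\ R[J\cup\{y\}],\ (R(x,z))_{z\in I}\big).
$$
This depends only on $i$ and $u$, and is nonincreasing in each. Draw an independent sample as in \eqref{sample}, discard $x$ and $y$ from it, and add it to both $I$ and $J$. The enlarged data show whether the sample contains a certificate, and if it does they determine $R(x,y)$. By \eqref{erase} and monotonicity, $\phi(i+s,u+s)\leq\phi(i,u)/2$.

Put $\psi(u)=\sum_{i=0}^u\phi(i,u)$ and $H_m=H(R[m])$. The chain rule gives $H_m=\sum_{u=0}^{m-2}\psi(u)$. Let $v\leq m-2<u$ and $j=\lfloor v/s\rfloor$. Separating the terms with $i\leq v$ from the rest gives
$$
\psi(u)\leq\psi(v)+2^{-j}\psi(u-js).
$$
Sum over $m-1\leq u\leq n-2$, and then over $0\leq v\leq m-2$. We obtain
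$$
(m-1)(H_n-H_m)\leq(n-m)H_m+2sH_n,
$$
which is the claim.

(ii) By \eqref{delete}, $G_0$ determines all palettes not involving $x$. Let $\gamma(i)$ be the average of $H(Z_y\mid Z_I)$ over vertices $y\neq x$ and $i$-sets $I$ avoiding $x$ and $y$. As above, $\gamma$ is nonincreasing and $\gamma(i+s)\leq\gamma(i)/2$. Thus $H(Z)=\sum_i\gamma(i)\leq2s\gamma(0)$.
\end{proof}

\begin{corollary}\label{few}
The members of $\G(n)$ have $e^{o(n^2)}$ skeletons. In Lemma \ref{entropy}(ii) we have $|\mathcal Z|=e^{o(n)}$, and at most $\exp(O(Ds\log n/n))$ members of $\mathcal Z$ differ from a given link in at most $D$ entries.
\end{corollary}

\begin{proof}
Apply the lemma to uniform distributions. With $m=4s+1$, part (i) gives $H(R)=O(ns)$. Part (ii) gives $\log|\mathcal Z|=O(s)$. If $Z$ differs from a given link in at most $D$ entries, then $\sum_yH(Z_y)=O(D\log n)$ by concavity.
\end{proof}

\section{Growth theorem}\label{secgrowth}

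Until Section \ref{zero} we assume $\lambda>0$. The goal of this section is the following.

\begin{theorem}\label{growth}
$F(n)=o(n\log n)$. Moreover, $|w(R_G)|\leq n\log n$ for almost all $G\in\K(n)$.
\end{theorem}

\subsection{Two lemmas}

We first improve $s=o(n)$ to $s=o(n/\log n)$. Call a pair \emph{free} if its palette has at least two colors.

\begin{lemma}\label{free}
Let $\delta=\lambda/(4\kappa)$. In almost all $G\in\K(n)$, every vertex lies in at least $\delta n$ free pairs.
\end{lemma}

\begin{proof}
By Corollary \ref{few}, almost every member of $\K(n-1)$ has a skeleton with at least $\exp(\frac\lambda2\binom{n-1}2)$ fillings. Some link in this skeleton then has at least $e^{\lambda(n-2)/2}$ fillings. Cloning its vertex gives
$$
|\K(n)|\geq(1-o(1))e^{\lambda(n-2)/2}|\K(n-1)|.
$$
By Corollary \ref{few} again, at most $n|\K(n-1)|e^{o(n)}q^{\delta n}$ good structures have a vertex in fewer than $\delta n$ free pairs. This is $o(|\K(n)|)$.
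\end{proof}

We add this property to goodness. The idea behind the next lemma, that random edges can isolate any point of a set of logarithmic size, is familiar from nonconvergence proofs such as \cite{SS}. We do not yet know that the free pairs are colored independently, so we use a weighted switching.

\begin{lemma}\label{log}
For every formula $\varphi(z,\bar y)$ and constant $C$, almost every $G\in\K(n)$ has the following property. For each tuple $\bar a$, the set $Z_G(\bar a)=\{z\notin\bar a:G\models\varphi(z,\bar a)\}$ is empty or has more than $C\log n$ elements.
\end{lemma}

\begin{proof}
We first take $C=\epsilon:=1/(4q)$. We may assume $\varphi$ is existential. Call $v$ a \emph{defect} of $G$ if there are $\bar a$ and $u$ in $G-v$ such that exactly one $z\in Z_{G-v}(\bar a)\setminus\{u\}$ has $c(z,u)\neq c(z,v)$. By \eqref{delete} and the absence of algebraicity, $M$ has no defect. So if $G$ is good, then no $G-v$ has a defect.

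Call $(G',v)$ a \emph{target} if $G'\in\K(n)$, the vertex $v$ is a defect of $G'$, and $G'-v$ has no defect. Since $\varphi$ is existential, a defect survives the deletion of any vertex other than $v,\bar a,u,z$ and the witnesses for $\varphi(z,\bar a)$. Thus each $G'$ belongs to $O(1)$ targets.

Let $\ell=|\bar y|$ and $B=e^{(\ell+1)/\epsilon}$. Set
$$
W(G)=\sum_{\bar a:\ Z_G(\bar a)\neq\emptyset}B^{-|Z_G(\bar a)|}.
$$
For good $G$ we have $Z_{G-v}(\bar a)=Z_G(\bar a)\setminus\{v\}$, so $W(G-v)\leq BW(G)$. Let $\mathcal B$ be the set of good structures for which the property fails. If $G\in\mathcal B$, then $W(G)\geq n^{-\ell-1}$. Hence the tuples with $|Z_G(\bar a)|\leq2\epsilon\log n$ contribute at least half of $W(G)$.

Fix such a tuple, put $Z=Z_G(\bar a)$, and choose $z\in Z$. There are at most $2^{q|Z|}\leq\sqrt n$ vectors of palettes to $Z$. So at least $\delta n/2$ vertices $v\notin Z\cup\bar a$ form a free pair with $z$ and share their vector with another vertex $u\notin Z$. For each such $v$, recolor the pairs between $Z$ and $v$ within their palettes, so that $c(z',v)=c(z',u)$ exactly when $z'\neq z$. This gives a target $(G',v)$. Send it mass $B^{-|Z|}/W(G)$.

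Each $G\in\mathcal B$ sends total mass at least $\delta n/4$. Given a target $(G',v)$ and a tuple $\bar a$, there are at most $q^{|Z|}\leq\sqrt n$ possible structures $G$. Each sends at most $B\cdot B^{-|Z|}/W(G'-v)$, where $Z=Z_{G'-v}(\bar a)$. Thus each target receives at most $B\sqrt n$, and $|\mathcal B|=O(n^{-1/2})|\K(n)|$. This proves the lemma for $C=\epsilon$ and every formula.

Next let $z\neq z'$ be points of $M$. By Lemma \ref{free}, there are distinct $u,v\notin\{z,z'\}$ with the same palettes to $z$ and $z'$, such that $zv$ is free. Recolor $zv$ and $z'v$ so that $c(z,u)\neq c(z,v)$ and $c(z',u)=c(z',v)$. The new model shares the elementary substructure $M-v$ with $M$, so points $u,v$ satisfying these two conditions exist in $M$ as well. Consequently every nonempty set $Z_M(\bar a)$ contains two disjoint nonempty sets of the same kind, for two fixed formulas with parameters $\bar a,u,v$. Iterating $j$ times proves the lemma for $C=2^j\epsilon$.
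\end{proof}

By a diagonal argument, we may shrink $\G(n)$ so that for every formula, all nonempty sets $Z_G(\bar a)$ have size $\omega(\log n)$. In particular,
\begin{equation}\label{smalls}
s=o(n/\log n).
\end{equation}

\subsection{Proof of Theorem \ref{growth}}

Fix an integer $L>e^2$ and put $m=\lceil n/L\rceil$. Let $G$ be uniform in $\G(n)$, let $R=R_G$, and define
$$
f(n)=\frac{F(n)}{n-1},\qquad h=\frac{H(R)}{n-1},\qquad a=\frac{\E\,w(R)}{n-1}.
$$
Lemma \ref{clone} gives $a\leq\kappa$. Since $G$ is a filling of $R$,
\begin{equation}\label{up}
0\leq f(n)\leq h+a+o(1).
\end{equation}

Let $G'$ be a uniformly random filling of $R[m]$. We claim that $R_{G'}=R[m]$ with probability $1-n^{-\omega(1)}$. Validity gives $R_{G'}(x,y)\supseteq R(x,y)$. Suppose a color $\alpha$ with the correct endpoint types is missing from $R(x,y)$. Choosing vertices greedily with Lemma \ref{log}, we find $\omega(\log n)$ disjoint sets of $b-2$ vertices, each of which, together with $x$ and $y$, contains a member of $\F$ once $xy$ is recolored $\alpha$. By symmetry we may regard $[m]$ as a uniformly random $m$-set containing $x$ and $y$. Except with probability $e^{-\Omega(n)}$, it contains a binomial random set of density $1/(2L)$. Independently and with probability bounded below, each of our disjoint sets lies in that binomial set and keeps its colors, including those to $x$ and $y$. A union bound proves the claim.

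Fano's inequality now gives $H(R[m]\mid G')=O(1)$. Hence
$$
\log|\K(m)|\geq H(G')\geq\lambda\binom m2+\E\,w(R[m])+H(R[m])-O(1).
$$
Use symmetry for the expected weight and Lemma \ref{entropy}(i) for the entropy. With $\eta=2s/(m-1)$, we obtain
\begin{equation}\label{down}
f(m)\geq(1-\eta)h+\frac mna-o(1).
\end{equation}
By \eqref{smalls}, $\eta=o(1/\log n)$. By \eqref{up}, $a\geq-h-o(1)$, so \eqref{down} gives $h\leq3f(m)+o(1)$. Subtracting \eqref{down} from \eqref{up}, we find that for large $n$,
$$
f(n)\leq f(m)+\eta h+\kappa+o(1)\leq\Big(1+\frac1{\log n}\Big)f(m)+\kappa+1.
$$
The additive constant here does not depend on $L$. Put $g(n)=f(n)/\log n$, $\ell=\log L-2$, and $\gamma=(\kappa+1)/\ell$. Since $\log m\leq\log n-\log L+1$, we get
$$
g(n)-\gamma\leq\Big(1-\frac{\ell}{\log n}\Big)(g(m)-\gamma).
$$
Iterate this down to a bounded value of $n$. The product of the factors tends to $0$ because the harmonic series diverges, so $\limsup g(n)\leq\gamma$. As $L$ is arbitrary, $F(n)=o(n\log n)$.

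It follows that $h=o(\log n)$, and hence $a\geq-o(\log n)$. Markov's inequality, applied to the nonnegative variable $\kappa n/2-w(R)$, gives the second assertion.
\qed

\medskip
We add the bound $|w(R_G)|\leq n\log n$ to goodness.

\section{Stability theorem}\label{secstability}

In this section $R=R_M$. A \emph{measure} is a finitely additive probability measure on the subsets of $M$ definable with parameters, which vanishes on finite sets. A measure $\nu$ is \emph{neutral} if
$$
\int w(R(x,y))\,d\nu(y)=0\qquad\text{for every }x\in M.
$$
Neutral measures play the role of extremal configurations. They are closed under convex combinations and under $\Aut(M)$. Define a pseudometric on $M$ by $d_\nu(x,x')=\nu\{y:R(x,y)\neq R(x',y)\}$, and write $xEx'$ if $d_\nu(x,x')=0$ for every neutral $\nu$. The equivalence relation $E$ is invariant under $\Aut(M)$, so it is definable without parameters.

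\begin{theorem}\label{stability}
$E$ has finitely many classes.
\end{theorem}

For a finite set $S\subseteq M$, write $v_S(y)=(R(x,y))_{x\in S}$. Let $H_\nu(v_S)$ be the entropy of this vector under $\nu$.

\begin{lemma}\label{separate}
As $|S|\to\infty$, we have $H_\nu(v_S)=o(\log|S|)$, uniformly over neutral $\nu$.
\end{lemma}

\begin{proof}
Let $k=|S|$ and $N=k^4$. Choose new points $y_1,\dots,y_N$ in turn, drawing the palettes of $y_j$ to $S\cup\{y_1,\dots,y_{j-1}\}$ according to $\nu$. By neutrality, the weight between $y_j$ and any earlier point has expectation $0$. Also, the vectors $v_S(y_j)$ are independent and identically distributed.

Replace each point of $S$ by $k$ clones. This gives a random valid template on $N+k^2$ vertices with expected weight at least $-\kappa N$. In a uniformly random filling, the colors from the clones to the $y_j$ reveal all the vectors $v_S(y_j)$, except with probability at most $kNq(1-1/q)^k$. Computing the entropy of the filling and using Fano's inequality,
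$$
F(N+k^2)\geq NH_\nu(v_S)-O(N).
$$
Now apply Theorem \ref{growth}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{stability}.}
We first show that $(M,d_\nu)$ is totally bounded for every neutral $\nu$. Given $\epsilon>0$, there is a finite $S$ such that $H_\nu(R(x,\cdot)\mid v_S)\leq\epsilon$ for all $x$. Otherwise a greedy choice would give arbitrarily large sets with $H_\nu(v_S)\geq\epsilon|S|$. Every distribution $(p_i)$ has entropy at least $1-\max_ip_i$. So each $R(x,\cdot)$ agrees with a function of $v_S$ outside a set of measure at most $\epsilon$, and there are finitely many such functions.

Suppose $E$ has infinitely many classes. Then $M$ contains an indiscernible sequence $(x_i)_{i\in\mathbb Z}$ of pairwise inequivalent points. Choose a neutral $\nu$ with $\gamma=d_\nu(x_0,x_1)>0$. Given $k$, total boundedness provides $k$ negative indices whose points are within $\gamma/(4k)$ of each other, and likewise $k$ indices greater than $1$. For a set of $y$ of measure at least $\gamma/2$, the palette $R(x_i,y)$ is constant on each of these two groups, and $R(x_0,y)\neq R(x_1,y)$.

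Let $j$ be even with $2\leq j<k$. Take $j-1$ indices from the first group, then $0$ and $1$, then $k-j-1$ indices from the second group. An automorphism sends the corresponding increasing tuple to $(x_1,\dots,x_k)$. Let $\nu_j$ be the image of $\nu$. With $\nu_j$-probability at least $\gamma/2$, the least $i\geq1$ with $R(x_i,y)\neq R(x_{i+1},y)$ is $j-1$ or $j$.

These $m=\lfloor(k-1)/2\rfloor$ events are disjoint and are determined by $v_{\{x_1,\dots,x_k\}}$. Under the average of the $\nu_j$, which is neutral, each has probability at least $\gamma/(2m)$. So this vector has entropy at least $\frac\gamma2\log m$, contradicting Lemma \ref{separate}.
\qed

\medskip
Fix a tuple $\bar a$ of representatives of the $E$-classes. A \emph{profile} $p$ consists of an $E$-class $D_p$ and a function $x\mapsto p(x)$ from $M$ to palettes which is constant on $E$-classes. There are finitely many profiles, and the sets
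$$
Y_p=\{y\in D_p\setminus\bar a:\ R(a,y)=p(a)\text{ for all }a\in\bar a\}
$$
partition $M\setminus\bar a$. By the definition of $E$, every neutral $\nu$ satisfies
\begin{equation}\label{ae}
\nu\{y\in Y_p:R(x,y)\neq p(x)\}=0\qquad\text{for all }p\text{ and all }x\in M.
\end{equation}
Call $p$ \emph{active} if $\nu(Y_p)>0$ for some neutral $\nu$, and in this case let $\nu_p$ be $\nu$ conditioned on $Y_p$. By \eqref{ae}, if $p$ is active and $S$ is finite, then
\begin{equation}\label{extend}
\text{infinitely many }y\in Y_p\text{ satisfy }R(x,y)=p(x)\text{ for all }x\in S.
\end{equation}
If there are active profiles, averaging gives a neutral measure under which each has positive mass $\xi_p$. Then $\sum_p\xi_p=1$ and
\begin{equation}\label{xi}
\sum_p\xi_p\,w(p(x))=0\qquad\text{for all }x\in M.
\end{equation}
Here and below, sums over profiles range over the active ones.

\section{Proof of Theorem \ref{main}}\label{secproof}

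Theorem \ref{patterns} shows that (b) implies (a), so it remains to finish the converse. For active $p$, let $S_p$ be the set of $y\in D_p$ such that $R(x,y)=p(x)$ for \emph{all} $x\neq y$. The sets $S_p$ are disjoint, since all $E$-classes are infinite. Let $U$ be the complement of their union. It is invariant under $\Aut(M)$, and hence definable without parameters. When $\lambda>0$, our task is to prove that $U$ is empty.

\subsection{Two forbidden configurations}

Let $p$ and $p'$ be active. A \emph{matching of order $m$} consists of distinct points $x_1,\dots,x_m\in D_{p'}$ and $y_1,\dots,y_m\in D_p$ such that $R(x_i,y_i)\not\subseteq p(x_i)$ for every $i$, while for $i\neq j$,
$$
R(x_i,x_j)=p'(x_i),\qquad R(x_i,y_j)=p(x_i),\qquad R(y_i,y_j)=p(y_i).
$$
A \emph{star system of order $m$} consists of distinct centers $x_i$ and leaves $y_{ij}\in D_p$, for $i,j\in[m]$. We require $R(x_i,y_{ij})\not\subseteq p(x_i)$, and $R(z,y_{ij})=p(z)$ for every other point $z$ of the system.

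\begin{lemma}\label{gadgets}
The matchings and star systems in $M$ have bounded order.
\end{lemma}

\begin{proof}
Let $(p_1,\theta_1),\dots,(p_l,\theta_l)$ be a list of active profiles and nonnegative reals, with $\sum_{j:p_j=p}\theta_j=\xi_p$ for each $p$. A \emph{block sequence} is a sequence of distinct points divided into $l$ consecutive blocks, where block $j$ has $\theta_jN+O(1)$ points of $D_{p_j}$, and $R(z,z')=p_j(z)$ whenever $z'$ lies in block $j$ and $z$ precedes $z'$. Such sequences exist by \eqref{extend}. Put $a_{ij}=w(p_j(z))$ for $z\in D_{p_i}$. A block sequence has weight $\tau N^2+O(N)$, where
$$
\tau=\sum_{i<j}\theta_i\theta_ja_{ij}+\frac12\sum_j\theta_j^2a_{jj}.
$$
Validity gives $\tau\leq0$, and the same holds for the reversed list. By \eqref{xi} the two values sum to $0$. Thus every block sequence has weight $O(N)$.

Put $\theta=\frac12\min_p\xi_p$ and $m=\lfloor\theta N\rfloor$, with $N$ large. Suppose there is a matching of order $m$. Use its two sides as the first two blocks, and append further blocks using \eqref{extend}. Replace each $R(x_i,y_i)$ by one of its colors outside $p(x_i)$. The resulting template is valid, and its weight is $O(N)$, since only $m$ pairs deviate from the rule for a block sequence. Permuting the labels of the $y_i$ gives $m!$ such templates, no two with a common filling. Hence $F(N+O(1))\geq\theta N\log N-O(N)$, contrary to Theorem \ref{growth}.

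Suppose there is a star system of order $m$, and put $k=\lfloor\sqrt N\rfloor$. For each map $\sigma:[m]\to[k]$, start with the centers $x_1,\dots,x_k$ and use $y_{\sigma(1)1},\dots,y_{\sigma(m)m}$ as the first block. Append further blocks which also follow their profiles on the centers. Replace each $R(x_{\sigma(j)},y_{\sigma(j)j})$ by one of its colors outside $p(x_{\sigma(j)})$. Pairs of centers contribute $O(N)$ to the weight. By \eqref{xi}, pairs joining centers to blocks contribute $O(k)+O(m)$. So we have $k^m$ valid templates of weight $O(N)$, no two with a common filling. Hence $F(N+k+O(1))\geq\frac\theta2N\log N-O(N)$, again a contradiction.
\end{proof}

\subsection{Positive entropy}

In each good $G$, choose a tuple satisfying a formula which isolates the type of $\bar a$. This gives meaning to $p(x)$, $D_p$, $Y_p$ and $S_p$ in $G$. Let $E'$ be the common refinement of $E$ and the partition into $U$ and the sets $S_p$. It is definable without parameters and has finitely many classes. For $x\in G$, let $\Lambda(x)$ be the weight of its link. Let $\Delta(x)$ be the least number of entries of this link which must be changed to make it constant on $E'$-classes. Call a link \emph{available} at $x$ if each of its fillings extends $G-x$ to a member of $\K$.

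\begin{lemma}\label{optimal}
There is $\eta=\eta(n)\to0$ such that for almost all $G\in\K(n)$, every vertex $x$ and every link $\ell$ available at $x$ satisfy
$$
\Lambda(x)\geq w(\ell)-\eta\Delta(x)-3\log n.
$$
\end{lemma}

\begin{proof}
Fix $x$ and $G_0=G-x$, and let $X$ be the number of extensions of $G_0$ in $\K(n)$. Every available link has at most $X$ fillings. By \eqref{delete}, $G_0$ determines $E'$ off $x$, and $O(1)$ links are constant on its classes. By Corollary \ref{few} and \eqref{smalls}, the good extensions with $\Delta(x)=D$ have $O(e^{\eta D})$ possible links, for some $\eta\to0$. If the inequality fails, the link of $x$ has fewer than $Xe^{-\eta D}n^{-3}$ fillings. So it fails in $O(Xn^{-3})$ of these extensions. Summing over $G_0$, $D$ and $x$ gives $O(|\K(n)|/n)$.
\end{proof}

We add this property to goodness. Suppose for a contradiction that $U\neq\emptyset$. For each large $n$ choose a good $G=G_n$. Write $R=R_G$, and let $t$ be the size of $U$ in $G$. By Lemma \ref{log}, $t=\omega(\log n)$. We do not assume that $t$ is comparable to $n$.

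\begin{lemma}\label{uniform}
Along a subsequence, all but $o(t)$ points of $U$ lie in sets $Y_p$ with $p$ active, and for each $p$,
\begin{equation}\label{unif}
\max_{x\in G}|\{y\in U\cap Y_p:R(x,y)\neq p(x)\}|=o(t).
\end{equation}
\end{lemma}

\begin{proof}
Every link is constant on each $S_p$, so $\Delta(x)\leq t$. The link of a clone of any $x'\neq x$ is available at $x$, and has weight at least $\Lambda(x')-2\kappa$. By Lemma \ref{optimal}, all the $\Lambda(x)$ agree up to $o(t)$. Their average is $2w(R)/n=O(\log n)$. Thus $\Lambda(x)=o(t)$ uniformly in $x$, that is,
$$
\frac1t\sum_{y\in U\setminus\{x\}}w(R(x,y))+\sum_p\frac{|S_p|}t\,w(p(x))=o(1).
$$
The first term is bounded. So the second, viewed as a function of the $E$-class of $x$, stays in a bounded subset of the linear span of the functions $w(p(\cdot))$.

Take a nonprincipal ultraproduct $M^*$ of the $G_n$, and let $\mu$ be the limit of the uniform measures on $U$. A finite-dimensional subspace is closed, so there are reals $c_p$ such that
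$$
\int w(R(x,y))\,d\mu(y)+\sum_pc_p\,w(p(x))=0\qquad\text{for all }x\in M^*.
$$
Adding a multiple of \eqref{xi}, we may assume that all $c_p\geq0$. Any countable elementary substructure of $M^*$ containing the chosen tuple is a copy of $(M,\bar a)$. On it, the normalization of $\mu+\sum_pc_p\nu_p$ is a neutral measure. Therefore $\mu(Y_p)=0$ for inactive $p$, and \eqref{ae} holds for $\mu$. Every $x\in M^*$ lies in such a substructure. Taking $x$ to be represented by maximizers in \eqref{unif} proves the lemma.
\end{proof}

Passing to a further subsequence, fix an active $p$ such that $Y=U\cap Y_p$ has size $\Omega(t)$. For $y\in Y$, put
$$
N(y)=\{x\neq y:R(x,y)\neq p(x)\},\qquad N^+(y)=\{x\neq y:R(x,y)\not\subseteq p(x)\}.
$$

\begin{lemma}\label{excess}
Uniformly for $y\in Y$, we have $\emptyset\neq N(y)\subseteq U$ and $|N^+(y)|=\Omega(|N(y)|)$. On $Y$, the relation $y'\in N(y)$ is symmetric.
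\end{lemma}

\begin{proof}
If $x$ lies in some $S_{p'}$, then $R(x,y)$ is constant as $y$ ranges over $Y$, so it equals $p(x)$ by \eqref{unif}. Hence $N(y)\subseteq U$. Also by \eqref{unif}, almost all ordered pairs in $Y$ carry the palette which $p$ assigns to $D_p$. This palette is therefore its own reverse, which gives symmetry.

In $M$, the set $N(y)$ is nonempty for each $y\in U\cap D_p$. It is invariant under the automorphisms fixing $y$ and every $E$-class. These have finite index in the stabilizer of $y$, so $N(y)$ is infinite by the absence of algebraicity. Lemma \ref{log} now gives $|N(y)|=\omega(\log n)$ in $G$.

By \eqref{extend} for $|S|\leq b$, the link $\ell=(p(x))_{x\neq y}$ is available at $y$. Moreover $\Delta(y)\leq|N(y)|$. For $x\in N(y)\setminus N^+(y)$, the palette $R(x,y)$ is a proper subset of $p(x)$. Lemma \ref{optimal} gives
$$
-o(|N(y)|)\leq\Lambda(y)-w(\ell)\leq\kappa|N^+(y)|-|N(y)\setminus N^+(y)|\log\frac q{q-1},
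$$
and the remaining claim follows.
\end{proof}

Take a maximal family of disjoint pairs $(x,y)$ with $y\in Y$ and $x\in N^+(y)$. Along a subsequence, its size is either $\Omega(t)$ or $o(t)$. Fix $m$ larger than the bound in Lemma \ref{gadgets}. A matching or star system of order $m$ in $G_n$, for infinitely many $n$, would also exist in $M$. We find one in each case.

\medskip
\noindent\underline{Case 1}: the family has size $\Omega(t)$. By Lemmas \ref{uniform} and \ref{excess}, along a subsequence there is an active $p'$ such that $\Omega(t)$ of the pairs have $x\in U\cap Y_{p'}$. Choose $m$ of these independently and uniformly. By \eqref{unif}, they form a matching of order $m$ with probability $1-o(1)$.

\medskip
\noindent\underline{Case 2}: the family has size $o(t)$. Let $X$ be the union of its pairs, and put $Y'=Y\setminus X$. By maximality, $N^+(y)\subseteq X$ for $y\in Y'$. Set $d(y)=|N^+(y)|$ and
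$$
L(x)=\sum_{y\in Y':\ x\in N^+(y)}\frac1{d(y)},\qquad\text{so that}\qquad\sum_{x\in X}L(x)=|Y'|.
$$
Choose $m$ centers independently, taking $x$ with probability $L(x)/|Y'|$. For each center $x$, choose $m$ leaves independently, taking each $y\in Y'$ with $x\in N^+(y)$ with probability $1/(L(x)d(y))$.

Each leaf is uniform on $Y'$ and independent of the other stars. By \eqref{unif}, with probability $1-o(1)$ every leaf $y$ is distinct from each point $z$ of the other stars and satisfies $R(z,y)=p(z)$. This also forces the centers to be distinct. It remains to compare two leaves of the same star. Write $y\sim y'$ if $y=y'$ or $y'\in N(y)$. Summing over possible leaves of a center $x$, Lemma \ref{excess} and the AM--GM inequality give
$$
\sum_{y\sim y'}\frac1{d(y)d(y')}\leq\sum_y\frac{|N(y)|+1}{d(y)^2}=O(L(x)).
$$
So the probability that two given leaves of a star are related by $\sim$ is at most
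$$
\sum_{x\in X:\ L(x)>0}\frac{L(x)}{|Y'|}\cdot\frac{O(L(x))}{L(x)^2}=O\Big(\frac{|X|}{|Y'|}\Big)=o(1).
$$
Thus we obtain a star system of order $m$.

\medskip
Both cases are impossible, so $U=\emptyset$. The sets $S_p$ therefore partition $M$, and each is infinite because it contains $Y_p$. For distinct $x\in S_p$ and $y\in S_{p'}$, the palette $P_{pp'}=R_M(x,y)=p'(x)$ depends only on $p$ and $p'$. This defines a pattern $P$. Every finite template $P^\pi$ embeds in $R_M$, so $C_P\subseteq\K$. Every good structure has a skeleton of the form $P^\pi$, so it belongs to $C_P$. Finally, validity gives $\sum_{p,p'}x_px_{p'}w(P_{pp'})\leq0$ for every probability vector $x$, with equality at the positive vector $\xi$ by \eqref{xi}. Hence $P$ is balanced, and (b) holds when $\lambda>0$.

\subsection{Zero entropy}\label{zero}

Now suppose $\lambda=0$. We use three standard facts.
\begin{itemize}
\item If a formula is unstable, then it has the independence property or the theory has the strict order property \cite[Theorem II.4.7]{Shelah}.
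\item A pseudofinite $\omega$-categorical theory does not have the strict order property \cite[Proposition 1.3]{Kruckman}.
\item If $\varphi(x,y)$ is stable, $N\prec N'$, and $y\in N'$, then $\{x\in N:N'\models\varphi(x,y)\}$ is definable in $N$ with parameters \cite[Theorem II.2.2]{Shelah}.
\end{itemize}
No formula $c(x,y)=\alpha$ has the independence property, since that would give $|\K(2n)|\geq2^{n^2}$. As $T$ is pseudofinite, all these formulas are stable.

Call two distinct points \emph{twins} if exchanging them is an automorphism. Being equal or twins is a definable equivalence relation. We claim that all its classes in $M$ are infinite. Let $v\in M$. By \eqref{delete} and the third fact, there is a function $d$, definable with parameters other than $v$, such that $c(x,v)=d(x)$ for all $x\neq v$. Since there is no algebraicity, infinitely many $z$ satisfy $c(x,z)=d(x)$ for all $x\neq z$. For distinct such points $z,z'$, the color $d(z)=c(z,z')$ is the reverse of $d(z')$. Comparing with a third point gives $d(z)=d(z')$. So these points are twins, proving the claim. In particular every vertex of a good structure has a twin, and
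\begin{equation}\label{twins}
|\G(n)|\leq qn|\K(n-1)|.
\end{equation}

Suppose $M$ has infinitely many twin classes. In an elementary extension, choose $y\notin M$ which is a twin of no point of $M$. The function $d(x)=c(x,y)$ on $M$ is definable with parameters, and has the following properties.
\begin{enumerate}[(1)]
\item It is constant on twin classes.
\item For every set $S$ of at most $b$ points, some $z\notin S$ has $c(x,z)=d(x)$ for all $x\in S$.
\item No $z$ has $c(x,z)=d(x)$ for all $x\neq z$.
\end{enumerate}
The first two follow from elementarity. If $z$ violates (3), take two twins $z',z''$ of $z$. By model completeness, the statement that $z'$ and $z''$ are twins is existential, and its witnesses can be chosen to avoid $z$. Replacing $z''$ by $y$ preserves all colors among these points. Then $y$ is a twin of $z'$, a contradiction.

Properties (1)--(3) are first-order. So for each $v\in[n]$, every good structure on $[n]\setminus\{v\}$ carries a function $d$ with these properties. Add $v$ with $c(x,v)=d(x)$. By (2) the result lies in $\K(n)$, and by (1) and (3), $v$ is its only vertex without a twin. We have constructed $n|\G(n-1)|$ distinct members of $\K(n)\setminus\G(n)$. By \eqref{twins}, this number is at least $(1-o(1))|\G(n)|/q$, which is impossible.

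Thus $M$ has finitely many twin classes, all infinite. The colors within and between them form a pattern $P$ with one-element palettes, which is trivially balanced. As before, $C_P\subseteq\K$ and every good structure lies in $C_P$. This completes the proof of Theorem \ref{main}.
\qed

\section{Concluding remarks}\label{secremarks}

\noindent$\bullet$ The hypothesis on algebraicity cannot simply be omitted. Consider graphs with at most one marked vertex. Almost all of them have exactly one, and the almost sure theory is $\omega$-categorical and model complete, but (b) fails. It would be interesting to know whether a bounded set of special vertices is the only change needed when algebraicity is allowed.

\medskip
\noindent$\bullet$ We do not know whether model completeness can be omitted from (a). Without it, a small sample can still show that a color is forbidden on a pair, but it need not show that a color is permitted. Lemma \ref{entropy} requires both. Our proof also uses throughout that the language is binary and that $\F$ is finite.

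\medskip
\noindent$\bullet$ For odd $r$, Mubayi and Terry \cite{MT} conjectured that $M_r$ has a limit law but no $0$-$1$ law. Corollary \ref{metric} excludes laws of Fagin type for these classes, and our argument does not address other kinds of laws. The same reasoning applies to any $\K=\Forb(\F)$ for which $F(n)/n$ is unbounded.

\end{document}
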